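\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsell}{\boldsymbol{\ell}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fb}{\mathbb{F}_b}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{An elementary proof of the bounds on the gain coefficients\\ for nets in arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

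\begin{abstract}
We consider the gain coefficients, which compare the variance of scrambled net integration with that of plain Monte Carlo integration. Goda and Suzuki (2023) bounded these coefficients for digital $(t,m,s)$-nets in prime power base $b$ by means of Walsh functions, dual nets and linear algebra over finite fields. In particular, they showed that no coefficient exceeds $b^{t+s-1}/(b-1)^{s-1}$.

In this paper we derive all of their bounds for a $(t,m,s)$-net directly from the definition of the gain coefficients. The proof consists of a two-term recurrence and the fact that a sum of squares is non-negative. It needs no algebraic structure, so that the bounds hold for every $(t,m,s)$-net, digital or not, in every integer base $b\ge 2$. Their formula for the maximal gain coefficient of a digital net follows from the same recurrence.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications:} Primary 65C05, 65D30; Secondary 11K38}

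\section{Introduction}\label{sec:intro}

We are concerned with estimating the integral
\[ I(f)=\int_{[0,1)^s}f(\bsx)\,\mathrm{d}\bsx \]
of a function $f\in L^2([0,1)^s)$ by the average of $N$ function values. With independent uniform points, this average has variance $\sigma^2/N$, where $\sigma^2=I(f^2)-I(f)^2$. The scrambled net quadrature of Owen \cite{Ow95} starts instead from well-distributed points $\bsx_0,\ldots,\bsx_{N-1}$ and randomly permutes their digits in a base $b$. The resulting estimator is unbiased, and by \cite{Ow97} its variance equals
\[ \frac1N\sum_{\emptyset\ne u\subseteq\{1,\ldots,s\}}\sum_{\bsk\in\NN_0^{|u|}}\Gamma_{u,\bsk}\,\sigma^2_{u,\bsk}. \]
Here the numbers $\sigma^2_{u,\bsk}\ge 0$ are determined by $f$ and add up to $\sigma^2$, while the \emph{gain coefficients} $\Gamma_{u,\bsk}$ are determined by the points. Hence the variance is at most $\Gamma\sigma^2/N$, where $\Gamma$ is the largest gain coefficient.

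Bounds on the gain coefficients go back to \cite{Ow97}, where $\Gamma\le(b/(b-1))^{s-1}$ was obtained for $(0,m,s)$-nets in base $b$. For arbitrary $t$, Owen \cite{Ow98} showed that $\Gamma_{u,\bsk}$ vanishes when $|\bsk|\le m-t-|u|$ and that
\[ \Gamma\le b^t\left(\frac{b+1}{b-1}\right)^{s}, \]
and his estimates were refined by Niederreiter and Pirsic \cite{NP01}. Digital nets were studied by Yue and Hickernell \cite{YH02} through their generating matrices, and by Dick and Pillichshammer \cite[Chapter~13]{DP10} through Walsh functions. Pan and Owen \cite{PO23} proved $\Gamma\le 2^{t+s-1}$ in base $2$ by a counting argument, and remarked that in a prime base $b$ their strategy gives $b^{t+s-1}$. The missing powers of $b-1$ were supplied by Goda and Suzuki \cite[Theorem~3.5]{GS23}, whose bounds on the individual coefficients imply
\[ \Gamma\le \frac{b^{t+s-1}}{(b-1)^{s-1}} \]
for digital nets in prime power base. Their proof, which builds on \cite{DP10}, uses the group structure of the net, the Walsh--Dirichlet kernel, the character property and inclusion-exclusion to turn $\Gamma_{u,\bsk}$ into the size of a subset of the dual net. This size is then estimated by linear algebra over $\Fb$.

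Our purpose is to prove the theorem of Goda and Suzuki without any of these tools. The definition of $\Gamma_{u,\bsk}$ involves one difference of two terms for each coordinate in $u$. We show that the subtracted term may be discarded in any coordinate, because its total contribution is a sum of squares. Doing so halves nothing and costs exactly a factor $b/(b-1)$, while it raises $|\bsk|$ by one. Once $|\bsk|$ has reached $m-t$, it only remains to observe that an elementary interval of that size contains $b^t$ points. The theorem therefore holds for all nets in all bases. For $b>2$ we have not found this extension in the literature.

The closest precedent for our argument is the work of Owen and Pan \cite[Section~5]{OP24} on Halton points, extended by Suzuki \cite{Su25} to $(\bszero,s)$-sequences in multiple bases. The idea of removing one coordinate at a time, at the price of a factor $b_j/(b_j-1)$, is found there. Their recurrence links different sample sizes and rests on a closed formula for the number of pairs of points sharing an elementary interval, which is not available for nets with $t>0$. Ours holds for any point set. The non-negativity of the gain coefficients is known from \cite{Ow97} and is an inequality of Delsarte type, see \cite{MS99}. The final counting step appears for $b=2$ in \cite[Section~2.3]{PO23}. We reprove everything that we use.

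The paper is arranged as follows. Section~\ref{sec:prelim} recalls nets and introduces two kernels on the unit interval. Section~\ref{sec:bound} contains the recurrence and the proof of the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:maximal}, which is not needed for that proof, we recover the result of \cite{GS23} on the maximal gain coefficients.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We fix an integer $b\ge2$ and put $\NN_0=\{0,1,2,\ldots\}$ and $1{:}s=\{1,\ldots,s\}$. For $\bsk\in\NN_0^s$ we write $|\bsk|=k_1+\cdots+k_s$, and vectors are compared componentwise. The indicator vector of $v\subseteq 1{:}s$ is $\bsone_v\in\NN_0^s$, and $\bse_j=\bsone_{\{j\}}$. A vector $(k_j)_{j\in u}\in\NN_0^{|u|}$ is regarded as an element of $\NN_0^s$ by setting $k_j=0$ for $j\notin u$. The indicator function of a set $I$ is $\chi_I$. Points are counted with multiplicity.

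\subsection{\texorpdfstring{$(t,m,s)$}{(t,m,s)}-nets}

For $\bsk\in\NN_0^s$, a \emph{$\bsk$-interval} is a box $\prod_{j=1}^s[a_jb^{-k_j},(a_j+1)b^{-k_j})$ with integers $0\le a_j<b^{k_j}$.

\begin{definition}
Let $0\le t\le m$ be integers. A set of $b^m$ points in $[0,1)^s$ is a $(t,m,s)$-net in base $b$ if, whenever $|\bsk|=m-t$, each $\bsk$-interval contains exactly $b^t$ of the points.
\end{definition}

By taking unions and subsets of these boxes, we see that a $\bsk$-interval contains exactly $b^{m-|\bsk|}$ points if $|\bsk|\le m-t$, and at most $b^t$ points if $|\bsk|\ge m-t$.

\subsection{Two kernels}

For $k\in\NN_0$ and $x,y\in[0,1)$, let $\delta_k(x,y)$ be $1$ if $\floor{b^kx}=\floor{b^ky}$ and $0$ otherwise, and put
\begin{equation}\label{eq:K}
K_k(x,y):=\frac{b\,\delta_{k+1}(x,y)-\delta_k(x,y)}{b-1}.
\end{equation}
Thus $K_k(x,y)$ equals $1$, $-1/(b-1)$ or $0$ according as $x$ and $y$ share more than $k$, exactly $k$ or fewer than $k$ leading digits. In particular, $|K_k|\le\delta_k$. We also have
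\begin{equation}\label{eq:squares}
\delta_k(x,y)=\sum_I\chi_I(x)\chi_I(y),\qquad
K_k(x,y)=\frac{1}{b-1}\sum_{\{J,J'\}}(\chi_J-\chi_{J'})(x)\,(\chi_J-\chi_{J'})(y),
\end{equation}
where $I$ runs over the $k$-intervals of $[0,1)$, and $\{J,J'\}$ over the unordered pairs of distinct $(k+1)$-intervals inside a common $k$-interval. Indeed, in the three cases above, the non-zero terms of the last sum are $b-1$ terms equal to $1$, a single term equal to $-1$, and none, respectively.

\section{Bounds on gain coefficients via a recurrence}\label{sec:bound}

We start from the definition in \cite{Ow97}, which is also \cite[Definition~3.1]{GS23}.

\begin{definition}
Let $P=\{\bsx_0,\ldots,\bsx_{N-1}\}\subseteq[0,1)^s$. For $\emptyset\ne u\subseteq1{:}s$ and $\bsk\in\NN_0^{|u|}$, the gain coefficient of $P$ is
\[ \Gamma_{u,\bsk}:=\frac1N\sum_{i,i'=0}^{N-1}\prod_{j\in u}K_{k_j}(x_{i,j},x_{i',j}). \]
\end{definition}

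More generally, for any $u\subseteq 1{:}s$ and any $\bsk\in\NN_0^s$, we put
\begin{equation}\label{eq:G}
G(u,\bsk):=\frac1N\sum_{i,i'=0}^{N-1}\prod_{j\in u}K_{k_j}(x_{i,j},x_{i',j})\prod_{j\notin u}\delta_{k_j}(x_{i,j},x_{i',j}).
\end{equation}
Since $\delta_0=1$, we have $\Gamma_{u,\bsk}=G(u,\bsk)$. At the other extreme, $G(\emptyset,\bsk)$ is the average over $i$ of the number of points in the $\bsk$-interval containing $\bsx_i$. For a $(t,m,s)$-net this gives
\begin{equation}\label{eq:count}
G(\emptyset,\bsk)=b^{m-|\bsk|}\quad\text{if $|\bsk|\le m-t$},\qquad
G(\emptyset,\bsk)\le b^t\quad\text{if $|\bsk|\ge m-t$}.
\end{equation}
The following lemma connects the two extremes.

\begin{lemma}\label{lem:key}
For any point set, any $v\subseteq u\subseteq1{:}s$ and any $\bsk\in\NN_0^s$, we have
\[ 0\le G(u,\bsk)\le\left(\frac{b}{b-1}\right)^{|v|}G(u\setminus v,\bsk+\bsone_v)\le\left(\frac{b}{b-1}\right)^{|v|}G(\emptyset,\bsk+\bsone_v). \]
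\end{lemma}

\begin{proof}
By \eqref{eq:squares}, the summand in \eqref{eq:G} is a finite sum $\sum_\alpha g_\alpha(\bsx_i)g_\alpha(\bsx_{i'})$ with real-valued functions $g_\alpha$. Hence $N\,G(u,\bsk)=\sum_\alpha\bigl(\sum_i g_\alpha(\bsx_i)\bigr)^2\ge0$ for all $u$ and $\bsk$.

For $j\in u$, inserting \eqref{eq:K} into the $j$-th factor of \eqref{eq:G} yields
\begin{equation}\label{eq:rec}
(b-1)\,G(u,\bsk)=b\,G(u\setminus\{j\},\bsk+\bse_j)-G(u\setminus\{j\},\bsk).
\end{equation}
The subtracted term is non-negative. Discarding it, for each $j\in v$ in turn, proves the second inequality. The third follows termwise from $|K_k|\le\delta_k$.
\end{proof}

We can now prove the main result. For digital nets in prime power base it is \cite[Theorem~3.5]{GS23}.

\begin{theorem}\label{thm:main}
Let $b\ge2$ be an integer and let $P$ be a $(t,m,s)$-net in base $b$. For all $\emptyset\ne u\subseteq1{:}s$ and $\bsk\in\NN_0^{|u|}$, we have
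\[
\Gamma_{u,\bsk}\le
\begin{cases}
0&\text{if $|\bsk|\le m-t-|u|$},\\
b^{m-|\bsk|}(b-1)^{|\bsk|-m+t}\le\dfrac{b^{t+|u|-1}}{(b-1)^{|u|-1}}&\text{if $m-t-|u|<|\bsk|\le m-t$},\\
b^t&\text{if $|\bsk|>m-t$}.
\end{cases}
\]
Consequently, $\Gamma\le b^{t+s-1}/(b-1)^{s-1}$.
\end{theorem}

\begin{proof}
Put $r=m-t-|\bsk|$. In each case we apply Lemma~\ref{lem:key} and \eqref{eq:count}.

If $r<0$, we take $v=\emptyset$ and get $\Gamma_{u,\bsk}\le G(\emptyset,\bsk)\le b^t$.

If $0\le r\le|u|-1$, we take any $v\subseteq u$ with $|v|=r$. Then $|\bsk+\bsone_v|=m-t$, so that
\[ \Gamma_{u,\bsk}\le\left(\frac{b}{b-1}\right)^{r}b^t=b^{m-|\bsk|}(b-1)^{|\bsk|-m+t}, \]
which is at most $b^t(b/(b-1))^{|u|-1}$.

If $r\ge|u|$, we take $v=u\setminus\{j\}$ for some $j\in u$. Then $\bsell=\bsk+\bsone_v$ satisfies $|\bsell|+1\le m-t$, and \eqref{eq:rec} gives $(b-1)\,G(\{j\},\bsell)=b\cdot b^{m-|\bsell|-1}-b^{m-|\bsell|}=0$. Hence $\Gamma_{u,\bsk}=0$.

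The bound on $\Gamma$ follows from $1\le |u|\le s$.
\end{proof}

\begin{remark}
The choice $v=\emptyset$ amounts to counting the points in a $\bsk$-interval, as in \cite{PO23}, and gives $b^{t+r}$ in the middle case. Each use of \eqref{eq:rec} replaces one factor $b$ in this bound by $b/(b-1)$. The two factors coincide for $b=2$, which explains why counting alone suffices in that base.
\end{remark}

\section{Maximal gain coefficients}\label{sec:maximal}

We finally turn to the quantities
\[ \Gamma_u:=\max_{\bsk\in\NN_0^{|u|}}\Gamma_{u,\bsk}\qquad\text{and}\qquad\Gamma_u^*:=\max_{\emptyset\ne v\subseteq u}\Gamma_v, \]
for which $\Gamma=\Gamma^*_{1{:}s}$. Let $P$ have $b^m$ points. We call $\bsell\in\NN_0^s$ \emph{balanced} if each $\bsell$-interval contains exactly $b^{m-|\bsell|}$ of them. Any vector below a balanced vector is balanced. The last and the first case in the proof of Theorem~\ref{thm:main} show, for $u\ne\emptyset$, that
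\begin{equation}\label{eq:balanced}
\begin{aligned}
G(u,\bsk)&=0&&\text{if $\bsk+\bsone_u$ is balanced},\\
G(u,\bsk)&\le b^{m-|\bsell|}&&\text{if $\bsk\ge\bsell$ and $\bsell$ is balanced}.
\end{aligned}
\end{equation}
For $u\ne\emptyset$, define
\[ t_u^*:=m+1-\min\{|\bsell|\mid\text{$\bsell$ has support $u$ and is not balanced}\}. \]

Digital nets enter only here. For a prime power $b$, identify the digits with the elements of $\Fb$. A digital net with generating matrices $C_1,\ldots,C_s\in\Fb^{n\times m}$ has one point for each $\bsh\in\Fb^m$, and the digits of its $j$-th coordinate are the entries of $C_j\bsh$ followed by zeros. Let $C_{\bsell}$ consist of the first $\ell_j$ rows of $C_j$ for $j=1,\ldots,s$, with zero rows added if $\ell_j>n$. Two points share an $\bsell$-interval exactly when $C_{\bsell}\bsh=C_{\bsell}\bsh'$. Therefore
\begin{equation}\label{eq:rank}
G(\emptyset,\bsell)=b^{m-\rank C_{\bsell}},
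\end{equation}
and $\bsell$ is balanced if and only if $C_{\bsell}$ has full row rank. Thus $t_u^*$ agrees with the parameter used in \cite{PO23,GS23}, and the next theorem contains \cite[Theorem~4.5]{GS23}.

\begin{theorem}\label{thm:maximal}
Let $P$ be a set of $b^m$ points, and let $\emptyset\ne u\subseteq1{:}s$ be such that $\bsone_u$ is balanced. Then
\[ \Gamma_u\le\frac{b^{t_u^*+|u|-1}}{(b-1)^{|u|-1}}\qquad\text{and}\qquad
\Gamma_u^*\le\max_{\emptyset\ne v\subseteq u}\frac{b^{t_v^*+|v|-1}}{(b-1)^{|v|-1}}. \]
If $P$ is a digital net in prime power base $b$, the second inequality is an equality.
\end{theorem}

\begin{proof}
Put $\rho=m-t_u^*$. Every vector $\bsell$ with support $u$ and $|\bsell|\le\rho$ is balanced, and $\rho\ge|u|$ because $\bsone_u$ is balanced. Let $\bsk\in\NN_0^{|u|}$ with $\Gamma_{u,\bsk}\ne0$. By \eqref{eq:balanced} we have $|\bsk|+|u|>\rho$, so that $k_j>0$ for some $j\in u$. Then $\bsk'=\bsk+\bsone_{u\setminus\{j\}}$ satisfies $\bsk'\ge\bsone_u$ and $|\bsk'|\ge\rho$. Hence there is an $\bsell$ with $\bsone_u\le\bsell\le\bsk'$ and $|\bsell|=\rho$, and this $\bsell$ is balanced. Lemma~\ref{lem:key} and \eqref{eq:balanced} give
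\[ \Gamma_{u,\bsk}\le\left(\frac{b}{b-1}\right)^{|u|-1}G(\{j\},\bsk')\le\left(\frac{b}{b-1}\right)^{|u|-1}b^{t_u^*}. \]
This is the first inequality. Applying it to each non-empty $v\subseteq u$ gives the second.

Now let $P$ be digital and let $\emptyset\ne v\subseteq u$. As in \cite[Section~4]{GS23}, we evaluate the gain coefficient attached to a minimal unbalanced vector. Take an unbalanced $\bsell'$ with support $v$ and $|\bsell'|=m+1-t_v^*$, and a minimal unbalanced $\bsell\le\bsell'$. The support $w\subseteq v$ of $\bsell$ is non-empty, and $|\bsell|\le|\bsell'|-|v|+|w|$. Put $\bsk=\bsell-\bsone_w$. By minimality, $\bsk+\bsone_z$ is balanced for all $z\subsetneq w$, and $\rank C_{\bsell}=|\bsell|-1$. Repeated use of \eqref{eq:rec}, followed by \eqref{eq:rank}, yields
\begin{equation}\label{eq:expand}
(b-1)^{|w|}\,\Gamma_{w,\bsk}=\sum_{z\subseteq w}(-1)^{|w|-|z|}\,b^{|z|}\,G(\emptyset,\bsk+\bsone_z)=(b-1)\,b^{m-|\bsk|},
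\end{equation}
since $b^{|z|}G(\emptyset,\bsk+\bsone_z)$ equals $b^{m-|\bsk|}$ for $z\ne w$ and $b^{m-|\bsk|+1}$ for $z=w$. Therefore
\[ \Gamma_u^*\ge\Gamma_{w,\bsk}=b^{m+1-|\bsell|}\left(\frac{b}{b-1}\right)^{|w|-1}
\ge b^{t_v^*+|v|-|w|}\left(\frac{b}{b-1}\right)^{|w|-1}
\ge b^{t_v^*}\left(\frac{b}{b-1}\right)^{|v|-1}, \]
where the last step uses $b\ge b/(b-1)$.
\end{proof}

\begin{example}
The bound on $\Gamma$ in Theorem~\ref{thm:main} is attained for every $b\ge2$ and every $t$. The $b^2$ points
\[ \left(\frac{a}{b}+\frac{c}{b^2},\ \frac{c}{b}+\frac{a}{b^2},\ \frac{(a+c)\bmod b}{b}+\frac{a}{b^2}\right),\qquad a,c\in\{0,\ldots,b-1\}, \]
form a $(0,2,3)$-net in base $b$. Repeating each point $b^t$ times gives a $(t,t+2,3)$-net with $G(\emptyset,\bsone_{1{:}3})=b^t$. The computation \eqref{eq:expand} then applies with $w=1{:}3$ and $\bsk=\bszero$, and shows that $\Gamma_{1{:}3,\bszero}=b^{t+2}/(b-1)^2$.
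\end{example}

\end{document}
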